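\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\hN}{\hat{\mathcal{N}}}
\newcommand{\hC}{\check{\mathcal{C}}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\Simp}{\operatorname{Simp}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\title{Sharp forms of the Multinerve Theorem}
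\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramras proved that the comparison map from a covered space to its multinerve is
$(n+1)$--connected when the path components of all $k$--fold intersections are
$(n-k+1)$--connected. We determine exactly when this conclusion holds for a cover and all of
its subcovers: the components of the sets must be $n$--connected, while the intersections
need only be acyclic in the same range. The result applies to open covers of arbitrary
spaces. We then show that the equivalence is stable: for filtered covers whose intersections
lose their homology after a delay, it holds with a loss linear in $n$. When it is the
homotopy groups that die, we obtain a natural homotopy interleaving with the optimal
constant. We also answer Ramras's question about Bj\"orner's map.
\end{abstract}

\maketitle

\section{Introduction}

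Let $\V=(V_i)_{i\in I}$ be a cover of a space $X$, and write $V_\sigma=\bigcap_{i\in\sigma}V_i$
for finite non-empty $\sigma\subseteq I$. The nerve $\N(\V)$ has one simplex for each non-empty
$V_\sigma$. The multinerve $\hN(\V)$ of Colin de Verdi\`ere, Ginot, and Goaoc~\cite{CGG} has one
simplex for each path component of each $V_\sigma$. For open covers, and for covers of CW
complexes by subcomplexes, the Nerve Theorem says that $X$ is weakly equivalent to $\N(\V)$ if
all non-empty $V_\sigma$ are contractible; see~\cite{BKRR} for an account.

This hypothesis has been relaxed in two ways. The first is to work in a range of dimensions.
Extending theorems of Bj\"orner~\cite{Bj03} and Nag\'orko~\cite{Nag},
Ramras~\cite[Theorem 2.13]{Ram} showed that $X$ admits an $(n+1)$--connected comparison with
$\hN(\V)$ if every path component of every $V_\sigma$ is $(n-|\sigma|+1)$--connected. His result
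covers CW complexes and open covers of locally path connected spaces. There are parallel
results in which both hypothesis and conclusion are homological~\cite{Mesh,CGG,MM,Gil}. The
second way is to let the cover grow with a parameter $t$, and to ask only that the homology of
each intersection die within time $\eps$. Govc and Skraba~\cite{GS} and Cavanna and
Sheehy~\cite{CS} showed that for filtered simplicial complexes, the persistent homology of the
space and that of the nerve are then interleaved. Their conclusions concern homology only.

In this article we replace Ramras's hypothesis by a necessary and sufficient one, and we carry
the resulting theorem over to filtered covers. Here is a short form of the first result; the
full statement is Theorem~\ref{exact}.

\begin{theorem}\label{exact-intro}
Let $\V$ be an open cover of an arbitrary space, or a cover of a CW complex by subcomplexes,
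and let $1\leqs n\leqs\infty$. The comparison map from $\bigcup_{i\in J}V_i$ to the multinerve
of $(V_i)_{i\in J}$ is $(n+1)$--connected for every $J\subseteq I$ if and only if the path
components of each $V_i$ are $n$--connected and
\[H_q(V_\sigma;\mathbb Z)=0\quad\text{whenever }|\sigma|\geqs2\text{ and }1\leqs q\leqs n-|\sigma|+1.\]
\end{theorem}

Thus local path connectedness is unnecessary, and the fundamental groups of the intersections
play no role. For instance, if two contractible sets meet in an acyclic complex that is not
simply connected, then Ramras's theorem applies only for $n\leqs1$, while
Theorem~\ref{exact-intro} applies for every $n$. Any sufficient condition that is inherited by
subcovers must imply ours. One might hope for a checkable criterion that refers to the whole
cover alone. Proposition~\ref{undec} shows that there is none: for $n\geqs3$ that problem is
undecidable, even within a class of finite covers for which the condition in
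Theorem~\ref{exact-intro} is decidable.

Now let $\V^t$, $t\in\mathbb R$, be an increasing family of covers, with unions $X^t$.
Theorem~\ref{exact-intro} is the case $\eps=0$ of the following statement, which is made
precise in Theorem~\ref{stable}.

\begin{theorem}\label{stable-intro}
Suppose that passing from $t$ to $t+\eps$ kills the fundamental groups of the sets $V_i^t$,
and kills $H_q(V^t_\sigma)$ for $1\leqs q\leqs n-|\sigma|+1$. Then the comparison map of each
subcover is $(n+1)$--connected up to a delay $\delta=(4n-3)\eps$. In particular, for $j\leqs n$
there are homomorphisms
\[\pi_jX^t\longrightarrow\pi_j\hN(\V^t)\longrightarrow\pi_jX^{t+\delta}\longrightarrow\pi_j\hN(\V^{t+\delta})\]
in which both two-fold composites are induced by inclusion. Conversely, if all subcovers
satisfy the conclusion with some delay $\delta$, then the hypothesis holds with $\eps=n\delta$.
\end{theorem}

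Linear growth of the delay in $n$ cannot be avoided. If the hypothesis is imposed on homotopy
groups, as in~\cite{Bj03,Ram}, we can find the exact constant, and the conclusion becomes
natural in $t$ (Theorem~\ref{sharp}).

\begin{theorem}\label{sharp-intro}
Suppose that passing from $t$ to $t+\eps_q$ kills $\pi_q(V_\sigma^t)$ for
$1\leqs q\leqs n-|\sigma|+1$. Then the conclusion of Theorem~\ref{stable-intro} holds with
$\delta=\eps_1+\dots+\eps_n$, and the Postnikov $n$--types of $X^t$ and $\hN(\V^t)$ are
$\delta$--homotopy interleaved in the sense of Blumberg and Lesnick~\cite{BL}. For every choice
of $\eps_1,\dots,\eps_n$, this is the smallest delay for which the first assertion holds.
\end{theorem}

For the ordinary nerve one adds a term $\eps_0$. When all $\eps_q$ equal $\eps$, this gives for
$\pi_n$ the bound $(n+1)\eps$ that Cavanna and Sheehy obtain for $H_n$.

The proofs begin by building the multinerve from $X$ by attaching cones on the suspensions
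$\Sigma^{|\sigma|-1}C$, where $C$ runs over the components of the $V_\sigma$. This idea comes
from the poset fiber theorems of Bj\"orner, Wachs, and Welker~\cite{BWW} and of Looijenga and
van der Kallen~\cite[Section 2]{LvdK}. Indeed, for finite simplicial covers the ``if'' half of
Theorem~\ref{exact-intro} can be extracted from the latter. Theorem~\ref{stable-intro} is
proved by a double induction over these cones and a Moore--Postnikov tower.
Theorem~\ref{sharp-intro} rests on a simplicial analogue of Deligne's
\emph{d\'ecalage}~\cite[1.3.3]{Del}, which places between $\V^t$ and $\V^{t+\delta}$ a cover
satisfying Ramras's hypothesis exactly. Spending one enlargement of the cover per dimension is
an old device from the theory of locally connected spaces, and it is used on the chain level
in~\cite{CS}.

Two limitations should be noted.
\begin{itemize}
\item We do not know the best constant in Theorem~\ref{stable-intro}. For $n\geqs3$ it lies
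between $n+1$ and $4n-3$, so it differs from the constant $n$ of Theorem~\ref{sharp-intro}.
We also do not claim that the maps in Theorem~\ref{stable-intro} are natural in $t$.
\item The dimension-theoretic hypotheses of~\cite{Nag} are not treated here.
\end{itemize}

Section~\ref{nerve-sec} sets up the comparison map and states the main theorems, and
Section~\ref{cone-sec} describes the cone attachments. The three theorems are proved in
Sections~\ref{exact-sec}, \ref{dec-sec}, and~\ref{stable-sec}. Section~\ref{ex-sec} contains
the examples that establish optimality. In Section~\ref{simp-sec} we identify our comparison
map with those of Ramras and Bj\"orner, and thereby answer~\cite[Question 10.4]{Ram}.

\section{Nerve constructions}\label{nerve-sec}

Homology has integer coefficients, $\Sigma$ denotes unreduced suspension, and products of CW
complexes carry the CW topology. For $r\geqs1$, a map is \emph{$r$--connected} if it is
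bijective on $\pi_0$ and, at every basepoint, bijective on $\pi_j$ for $j<r$ and surjective on
$\pi_r$. A pair is $r$--connected if its inclusion map is. Hypotheses on homotopy groups are
imposed at all basepoints.

\subsection{The multinerve}

A \emph{cover} of $X$ is an indexed family $\V=(V_i)_{i\in I}$ of subspaces with union $X$. It is
a \emph{CW cover} if $X$ is a CW complex and the $V_i$ are subcomplexes. For $J\subseteq I$ we
regard the \emph{subcover} $\V|J=(V_i)_{i\in J}$ as a cover of its own union. It is open, or CW,
if $\V$ is. A \emph{morphism} $\V\to\W$ of covers with the same index set is a map of the unions
carrying each $V_i$ into $W_i$. If it is an inclusion, we write $\V\leqs\W$.

The \emph{multinerve} $\hN(\V)$ is the poset of pairs $m=(\sigma,C)$, where $\sigma\subseteq I$ is
finite and non-empty and $C$ is a path component of $V_\sigma$. The order is given by
$(\tau,D)\leqs(\sigma,C)$ if $\tau\subseteq\sigma$ and $C\subseteq D$. It is the face poset of the
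regular CW complex
\[M(\V)=\Big(\coprod_\sigma\pi_0(V_\sigma)\times\Delta^\sigma\Big)\Big/\sim,\]
in which the closed cell $\bar m$ is a copy of the simplex $\Delta^\sigma$ with vertex set
$\sigma$. We identify $M(\V)$ with $|\hN(\V)|$ by barycentric subdivision.

\subsection{The comparison map}

The \emph{blow-up} of a CW cover $(K_i)_{i\in I}$ of $K$ is the CW complex
\[B=\bigcup_\sigma K_\sigma\times\Delta^\sigma\subseteq K\times\Delta^I.\]
This construction goes back to Segal~\cite{Seg}. It has a projection $e\colon B\to K$, and a
cellular map $p\colon B\to M$ to the multinerve that collapses each component of each
$K_\sigma$ to a point.

For an arbitrary cover $\V$, let $S\V$ be the CW cover with members $K_i=|\Sing V_i|$. Then
$K_\sigma=|\Sing V_\sigma|$, so the natural morphism $S\V\to\V$ identifies the two multinerves.
The following facts are standard.

\begin{lemma}\label{blowup}
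For every CW cover, $e\colon B\to K$ is a homotopy equivalence. If $\V$ is a CW cover of $X$, or
if the interiors of the $V_i$ cover $X$, then $\bigcup_i|\Sing V_i|\to X$ is a weak equivalence.
\end{lemma}

\begin{proof}
For a cell $c$ of $K$ put $I_c=\{i: c\subseteq K_i\}\neq\emptyset$. The space $e^{-1}(K^{(r)})$ is
obtained from $e^{-1}(K^{(r-1)})$ by attaching $D^r\times\Delta^{I_c}$ along
$S^{r-1}\times\Delta^{I_c}$ for each $r$--cell $c$. Since $\Delta^{I_c}$ is contractible, the first
claim follows by induction from the gluing lemma.

For either kind of cover in the second claim, the realization of the \v Cech complex maps to
the covered space by a weak equivalence (see~\cite[Theorem 2.1]{DI} and
\cite[Propositions 4.1 and 6.1]{Ram}). The map $\hC(S\V)\to\hC(\V)$ is a levelwise weak
equivalence of good simplicial spaces, so it realizes to a weak equivalence
\cite[Lemma 1.2]{Ram}. The claim follows.
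\end{proof}

Let $B(\V)$ be the blow-up of $S\V$. For covers as in the lemma, the \emph{comparison map} is the
natural zig-zag
\[X\xleftarrow{\ \simeq\ }B(\V)\xrightarrow{\ p\ }M(\V),\]
and we call it $r$--connected if $p$ is. If $\V$ is a CW cover, then $B(\V)$ maps to the blow-up
of $\V$ itself by a weak equivalence over $M(\V)$, so either blow-up may be used.

Let $R(\V)$ be the mapping cylinder of $p$. The CW pair $(R(\V),B(\V))$ is functorial in $\V$.

\begin{definition}\label{compr}
An inclusion $\V\leqs\W$ is \emph{$r$--compressible} if the following holds for every CW pair
$(P,Q)$ with $\dim(P\setminus Q)\leqs r$: each composite
\[(P,Q)\longrightarrow(R(\V),B(\V))\longrightarrow(R(\W),B(\W))\]
is homotopic rel $Q$ to a map into $B(\W)$.
\end{definition}

The identity $\V\leqs\V$ is $r$--compressible exactly when $p$ is $r$--connected. In general, take
$Q=B(\V)$, and let $P$ be the union of $Q$ with the $r$--skeleton of $R(\V)$. This shows that an
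$r$--compressible inclusion induces zero on $H_j(R,B)$ for $j\leqs r$. It also gives, for $j<r$,
homomorphisms $\pi_jM(\V)\cong\pi_jP\to\pi_jB(\W)$ as in Theorem~\ref{stable-intro}.

\subsection{Statement of the main theorems}

\begin{theorem}\label{exact}
Let $\V$ be an open cover or a CW cover, and let $1\leqs n\leqs\infty$. The following are
equivalent.
\begin{enumerate}
\item[(a)] The comparison map of $\V|J$ is $(n+1)$--connected for every $J\subseteq I$.
\item[(b)] The comparison map of $\V|\sigma$ is $(n+1)$--connected for every $\sigma\in\N(\V)$ with
$|\sigma|\leqs n$.
\item[(c)] The path components of each $V_i$ are $n$--connected, and $H_q(V_\sigma)=0$ whenever
$|\sigma|\geqs2$ and $1\leqs q\leqs n-|\sigma|+1$.
\end{enumerate}
Moreover, {\rm(c)} implies that the comparison map of $\V$ is $(n+1)$--connected under the sole
assumption that the interiors of the $V_i$ cover $X$.
\end{theorem}

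A \emph{filtered cover} is a family $(\V^t)_{t\in\mathbb R}$ of open or CW covers with
$\V^s\leqs\V^t$ for $s\leqs t$. In the next two theorems, $1\leqs n<\infty$.

\begin{theorem}\label{stable}
For a filtered cover and $\eps,\delta\geqs0$, consider the following conditions, each required
for all $t$.
\begin{enumerate}
\item[$\mathrm H(\eps)$:] The maps $\pi_1(V_i^t)\to\pi_1(V_i^{t+\eps})$ are trivial, and the maps
$H_q(V_\sigma^t)\to H_q(V_\sigma^{t+\eps})$ are zero for all $\sigma$ and $1\leqs q\leqs n-|\sigma|+1$.
\item[$\mathrm C(\delta)$:] The inclusion $\V^t|J\leqs\V^{t+\delta}|J$ is $(n+1)$--compressible for
every $J\subseteq I$.
\end{enumerate}
Then $\mathrm H(\eps)$ implies $\mathrm C((4n-3)\eps)$. Conversely, $\mathrm C(\delta)$ implies
$\mathrm H(n\delta)$, even if it is assumed only for $|J|\leqs n$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $\eps_1,\dots,\eps_n\geqs0$ have sum $\delta$. Let $(\V^t)$ be a filtered cover such that
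$\pi_q(V_\sigma^t)\to\pi_q(V_\sigma^{t+\eps_q})$ is trivial for all $t$, all $\sigma$, and
$1\leqs q\leqs n-|\sigma|+1$. Then there is a filtered CW cover $(\E^t)$ such that, for all $t$,
\begin{enumerate}
\item $S\V^t\leqs\E^t\leqs S\V^{t+\delta}$;
\item $\hN(\V^t)\to\hN(\E^t)$ is an isomorphism;
\item the comparison map of $\E^t$ is $(n+1)$--connected.
\end{enumerate}
Consequently $\mathrm C(\delta)$ holds, and the Postnikov $n$--types of $(X^t)$ and $(M(\V^t))$ are
$\delta$--homotopy interleaved. For each choice of the $\eps_q$ there is such a filtered cover for
which $\mathrm C(\delta')$ fails for all $\delta'<\delta$.
\end{theorem}

Recall from~\cite{BL} that two $\mathbb R$--indexed diagrams of spaces are \emph{$\delta$--homotopy
interleaved} if they are weakly equivalent, as diagrams, to diagrams that are strictly
$\delta$--interleaved.

\section{Attaching cones}\label{cone-sec}

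Fix a cover, and write $B$, $M$, $R$ for the spaces defined above. A path component $C$ of
$V_\sigma$ will be identified with the corresponding component of $|\Sing V_\sigma|$. Let
$\rho\colon R\to M$ be the retraction, and put
\[R_0=B,\qquad R_k=B\cup\rho^{-1}(M^{(k-1)})\quad(k\geqs1).\]
For $m=(\sigma,C)$ with $|\sigma|=k$, put
\[T_m=\rho^{-1}(\bar m),\qquad A_m=T_m\cap R_{k-1}.\]
The complex $T_m$ is a mapping cylinder over the simplex $\bar m$, so it is contractible. We
obtain $R_k$ from $R_{k-1}$ by attaching these $T_m$ along the $A_m$, and the sets
$T_m\setminus A_m$ are disjoint. A morphism of covers that sends $m$ to $m'$ maps $(T_m,A_m)$ to
$(T_{m'},A_{m'})$.

\begin{lemma}\label{cones}
Let $k\geqs1$, and let $m=(\sigma,C)$ range over the elements of $\hN(\V)$ with $|\sigma|=k$.
\begin{enumerate}
\item There is a natural homotopy equivalence $A_m\to\Sigma^{k-1}C$.
\item There is a natural isomorphism $H_j(R_k,R_{k-1})\cong\bigoplus_m\tilde H_{j-k}(C)$.
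\item If every $A_m$ is $n$--connected, then $(R_k,R_{k-1})$ is $(n+1)$--connected.
\end{enumerate}
Moreover, for every cover and every $n\geqs0$, the pair $(R,R_n)$ is $(n+1)$--connected.
\end{lemma}

\begin{proof}
We have $A_m=p^{-1}(\bar m)\cup\rho^{-1}(\partial\bar m)$. Collapsing the mapping cylinder
$\rho^{-1}(\partial\bar m)$ onto $\partial\bar m$ is a homotopy equivalence from $A_m$ to
\[p^{-1}(\bar m)\cup_{p^{-1}(\partial\bar m)}\partial\bar m
=(C\times\Delta^\sigma)\cup_{C\times\partial\Delta^\sigma}\partial\Delta^\sigma
\cong C*\partial\Delta^\sigma\cong\Sigma^{k-1}C.\]
This proves (1). Statement (2) follows by excision, since $T_m$ is contractible. If $A_m$ is
$n$--connected, then $(T_m,A_m)$ is $(n+1)$--connected. Up to homotopy equivalence rel $A_m$, the
space $T_m$ is then built from $A_m$ using cells of dimension at least $n+2$, which gives (3).

Finally, $C$ is connected, so $\Sigma^{k-1}C$ is $(k-1)$--connected. Hence (3) applies for all
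$k>n$, and $R$ is the union of the $R_k$.
\end{proof}

\section{Multinerves of open and CW covers}\label{exact-sec}

\begin{proof}[Proof of Theorem~\ref{exact}]
For $k\geqs2$ the space $\Sigma^{k-1}C$ is simply connected. By the Hurewicz theorem, it is
$n$--connected if and only if $\tilde H_q(C)=0$ for $q\leqs n-k+1$. So (c) says precisely that all
the spaces $A_m$ are $n$--connected. In that case Lemma~\ref{cones} shows that $(R,B)$ is
$(n+1)$--connected. Together with Lemma~\ref{blowup} this proves the last assertion of the
theorem. It also proves that (c) implies (a), because (c) passes to subcovers. Clearly (a)
implies (b).

Assume (b). We show by induction on $k=|\sigma|$ that $A_m$ is $n$--connected for each
$m=(\sigma,C)$. This is automatic for $k>n$. For $k\leqs n$ we work with the subcover $\V|\sigma$,
for which $R=R_k$. The pair $(R_{k-1},B)$ is $(n+1)$--connected by the inductive hypothesis and
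Lemma~\ref{cones}(3), and $(R_k,B)$ is $(n+1)$--connected by (b). Hence so is $(R_k,R_{k-1})$.
For $k=1$, this says that each $C$ is $n$--connected. For $k\geqs2$, Lemma~\ref{cones}(2) gives
$\tilde H_q(C)=0$ for $q+k\leqs n+1$, so again $A_m$ is $n$--connected.
\end{proof}

The same argument handles the ordinary nerve, with the comparison map $B\to M\to|\N(\V)|$.

\begin{corollary}\label{borsuk}
For an open or CW cover $\V$ and $1\leqs n\leqs\infty$, the following are equivalent.
\begin{enumerate}
\item[(a)] For every $J\subseteq I$, the comparison map to $|\N(\V|J)|$ is $(n+1)$--connected.
\item[(b)] For every $\sigma\in\N(\V)$ with $|\sigma|\leqs n+1$, the union $\bigcup_{i\in\sigma}V_i$
is $n$--connected.
\item[(c)] Each non-empty $V_i$ is $n$--connected, and $\tilde H_q(V_\sigma)=0$ whenever
$\sigma\in\N(\V)$, $|\sigma|\geqs2$, and $q\leqs n-|\sigma|+1$.
\end{enumerate}
\end{corollary}

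\begin{proof}
Carry out Section~\ref{cone-sec} with $|\N(\V)|$ in place of $M$ and with all of
$|\Sing V_\sigma|$ in place of $C$. Parts (1)--(3) of Lemma~\ref{cones} are unchanged. The space
$\Sigma^{k-1}C$ is now only known to be $(k-2)$--connected, so the induction above runs up to
$k=n+1$. For $k\geqs2$ it remains true that $\Sigma^{k-1}C$ is $n$--connected if and only if its
reduced homology vanishes through degree $n$, since a suspension with $H_1=0$ is simply
connected. Finally, $|\N(\V|\sigma)|$ is a simplex, so (b) is the case $J=\sigma$ of (a).
\end{proof}

\section{D\'ecalage}\label{dec-sec}

Let $L^0\subseteq L^1\subseteq\cdots$ be an increasing sequence of simplicial sets. Define
$\Dec L$ to be the simplicial subset of $\bigcup_qL^q$ consisting of those simplices
$x\colon\Delta^r\to\bigcup_qL^q$ that carry the $q$--skeleton of $\Delta^r$ into $L^q$ for every
$q$. It contains $L^0$ and has the same vertices as $L^0$. The operation $\Dec$ preserves
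termwise inclusions and commutes with termwise intersections.

\begin{lemma}\label{dec}
If each $L^q$ is a Kan complex, then so is $\Dec L$. Moreover, for all $q\geqs0$ and all vertices
$v$ of $L^0$,
\[\pi_q(\Dec L,v)\cong\im\big(\pi_q(L^q,v)\to\pi_q(L^{q+1},v)\big).\]
\end{lemma}

\begin{proof}
A horn $\Lambda^r_j\to\Dec L$ has dimension $r-1$, so it lands in $L^{r-1}$ and has a filler
there. The $(r-2)$--skeleton of $\Delta^r$ lies in the horn, so this filler belongs to $\Dec L$.

We now use the combinatorial description of the homotopy groups of a Kan complex. A
$q$--simplex with all faces at $v$ lies in $\Dec L$ if and only if it lies in $L^q$. A homotopy
between two such simplices is a $(q+1)$--simplex having them as two of its faces, with all other
faces at $v$. It lies in $\Dec L$ if and only if it lies in $L^{q+1}$. This gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
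Put $\eps_0=0$ and $\eps_q=0$ for $q>n$. Given $t$, let $t_0=t$ and $t_{q+1}=t_q+\eps_q$, and set
\[E_i^t=\big|\Dec\big(\Sing V_i^{t_0}\subseteq\Sing V_i^{t_1}\subseteq\cdots\big)\big|.\]
These complexes increase with $t$. They satisfy (1) because $t\leqs t_q\leqs t+\delta$. The
intersection $E^t_\sigma$ is given by the same formula with $V_\sigma$ in place of $V_i$, so
Lemma~\ref{dec} yields
\begin{equation}\label{piE}
\pi_q(E_\sigma^t)\cong\im\big(\pi_q(V_\sigma^{t_q})\to\pi_q(V_\sigma^{t_q+\eps_q})\big).
\end{equation}
For $q=0$ this is $\pi_0(V_\sigma^t)$, which proves (2). For $1\leqs q\leqs n-|\sigma|+1$ it is
trivial, so (3) follows from Theorem~\ref{exact}.

By (1), the map of pairs in Definition~\ref{compr} factors through the corresponding pair for
$\E^t$, and that pair is $(n+1)$--connected by (3). The hypothesis passes to subcovers, so
$\mathrm C(\delta)$ holds.

Let $K^t$ and $Y^t$ be the unions of $S\V^t$ and $\E^t$. By (1) these two diagrams are strictly
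$\delta$--interleaved, and $(K^t)$ is weakly equivalent to $(X^t)$. By (2) and (3), the
comparison map of $\E^t$ is a zig-zag from $Y^t$ to $M(\V^t)$ that is natural in $t$ and becomes
a weak equivalence after applying a functorial Postnikov $n$--truncation. This gives the
homotopy interleaving. Optimality is proved in Example~\ref{spheres}.
\end{proof}

\begin{corollary}\label{borsuk-sharp}
In Theorem~\ref{sharp}, assume in addition that $V_\sigma^t$ lies in a single path component of
$V_\sigma^{t+\eps_0}$ for all $t$ and all $\sigma\in\N(\V^t)$ with $|\sigma|\leqs n+1$. Then the
conclusions hold for the ordinary nerve, with $\delta=\eps_0+\dots+\eps_n$.
\end{corollary}

\begin{proof}
Use the given $\eps_0$ in the proof above. Then $E^t_\sigma$ is non-empty exactly when
$V_\sigma^t$ is, so the two nerves agree. By~\eqref{piE}, each non-empty $E_\sigma^t$ is
$(n-|\sigma|+1)$--connected, and Corollary~\ref{borsuk} applies.
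\end{proof}

\section{Multinerves of filtered covers}\label{stable-sec}

In this section we prove Theorem~\ref{stable}. Superscripts on $B$, $R$, and $R_k$ indicate the
time.

\subsection{From $\mathrm H(\eps)$ to compressibility}

Condition $\mathrm H(\eps)$ passes to subcovers, so we may take $J=I$. Put $N=4n-3$. Fix $t$, and
rename $\V^{t+s\eps}$ as $\V^s$ for $s=0,\dots,N$.

By Lemma~\ref{cones}, the pair $(R^N,B^N)$ is $1$--connected. Its inclusion map therefore has,
over each component, a Moore--Postnikov factorization~\cite[Theorem 4.71]{Hat}
\[B^N\longrightarrow Z_n\longrightarrow\cdots\longrightarrow Z_1\longrightarrow Z_0=R^N.\]
Here $B^N\to Z_n$ is $(n+1)$--connected, and $Z_j\to Z_{j-1}$ is a fibration whose fibers are
Eilenberg--MacLane spaces $K(G,j)$.

We will use the following observation. Suppose we are given, at some time, a map
$T_m\to Z_{j-1}$ together with a lift $A_m\to Z_j$ of its restriction. Pull $Z_j$ back to $T_m$.
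Since $T_m$ is contractible, the total space $F$ of the pullback is a $K(G,j)$, and the lift
defines a map
\[o_m\colon A_m\longrightarrow F.\]
Suppose that $m_0$ maps to $m$ from an earlier or equal time, and that the composite
$A_{m_0}\to A_m\to F$ is null-homotopic. \emph{Then the induced lift on $A_{m_0}$ extends to a
lift on $T_{m_0}$.} Indeed, the composite extends to some map $T_{m_0}\to F$. Its projection to
the contractible space $T_m$ is homotopic rel $A_{m_0}$ to the structure map $T_{m_0}\to T_m$,
and we lift this homotopy.

For $0\leqs k,j\leqs n$ define
\[s(k,j)=\begin{cases}N&\text{if }k=0\text{ or }j=0,\\
N-1&\text{if }k\geqs1\text{ and }j=1,\\
N-1-2(k+j-2)&\text{if }k\geqs1\text{ and }j\geqs2.\end{cases}\]
This function is non-increasing in each variable, and $s(n,n)=0$. We construct maps
\[g_{k,j}\colon R_k^{s(k,j)}\longrightarrow Z_j\]
such that $g_{k,j}$ extends $g_{k-1,j}$ and lifts $g_{k,j-1}$, after the latter two are precomposed
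with the structure maps from time $s(k,j)$. Let $g_{0,j}$ be the given map $B^N\to Z_j$, and let
$g_{k,0}$ be the inclusion $R_k^N\subseteq R^N$.

Let $k,j\geqs1$, and suppose that $g_{k-1,j}$ and $g_{k,j-1}$ have been constructed. They are
compatible, as both induce $g_{k-1,j-1}$. At any time at which both are defined, they give a map
$o_m$ for each $m=(\sigma,C)$ with $|\sigma|=k$. By the observation, it suffices to show that
these maps become null-homotopic when pulled back to time $s(k,j)$. There are three cases.

\emph{Case $j=1$, $k=1$.} Form $o_m\colon C\to K(G,1)$ at time $N$. By $\mathrm H(\eps)$, its
pullback to time $N-1$ is trivial on $\pi_1$, and hence is null-homotopic.

\emph{Case $j=1$, $k\geqs2$.} Form $o_m$ at time $N-1$. It is already null-homotopic, because
$A_m$ is simply connected.

\emph{Case $j\geqs2$.} Both $s(k-1,j)$ and $s(k,j-1)$ are at least $s(k,j)+2$, so we may form
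$o_m$ at time $s(k,j)+2$. Its homotopy class is an element of
\[H^j(A_m;G)\cong\tilde H^q(C;G),\qquad q=j-k+1\leqs n-k+1.\]
If $q\leqs0$, this group vanishes. Otherwise consider the natural exact sequence
\[0\to\operatorname{Ext}(\tilde H_{q-1}(C),G)\to\tilde H^q(C;G)\to\operatorname{Hom}(\tilde H_q(C),G)\to0.\]
By $\mathrm H(\eps)$, pulling back by one step is zero on both outer terms. So pulling back by two
steps is zero on the middle term. This completes the construction.

Now let $f\colon(P,Q)\to(R^0,B^0)$ be a map with $\dim(P\setminus Q)\leqs n+1$. By
Lemma~\ref{cones}, after a homotopy rel $Q$ we may assume that $f$ lands in $R_n^0$. The map
$g_{n,n}f\colon P\to Z_n$ then lifts the composite $P\to R^0\to R^N$, and on $Q$ it is the
composite $Q\to B^N\to Z_n$. Since $B^N\to Z_n$ is $(n+1)$--connected, $Q\to B^N$ extends to a map
$P\to B^N$ whose image in $Z_n$ is homotopic rel $Q$ to $g_{n,n}f$. Projecting this homotopy to
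$R^N$ gives the required compression. \qed

\subsection{The converse}

Assume $\mathrm C(\delta)$ for $|J|\leqs n$. For $J=\{i\}$, the pair $(R,B)$ is the disjoint union
of the cones on the components of $V_i^t$, relative to their bases. Compressing $2$--disks shows
that $\pi_1(V_i^t)\to\pi_1(V_i^{t+\delta})$ is trivial.

Now fix $\sigma$ with $|\sigma|=k\leqs n$, and work with the subcover $\V^t|\sigma$. For non-empty
$\tau\subseteq\sigma$, let $F_\tau$ be the cellular chain complex of the pair
$(R(\V^t|\tau),B(\V^t|\tau))$. The inclusions, with the usual alternating signs, give a sequence of
chain complexes
\[0\to\bigoplus_{|\tau|=1}F_\tau\to\cdots\to\bigoplus_{|\tau|=k-1}F_\tau\to F_\sigma\to C_*(R_k,R_{k-1})\to0.\]
We claim that it is exact. Each cell of $R\setminus B$ lies over an open cell $(\omega,C)$ of $M$,
and it occurs in $F_\tau$ exactly when $\omega\subseteq\tau$. If $\omega\neq\sigma$, the cell
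contributes a copy of the augmented chain complex of the simplex on $\sigma\setminus\omega$, which
is exact. The cells with $\omega=\sigma$ occur only in the last two terms, and they form a basis
of $C_*(R_k,R_{k-1})$. This proves the claim.

We obtain a spectral sequence, natural in $t$,
\[E^1_{a,b}=\bigoplus_{|\tau|=k-a}H_b(F_\tau)\ \Longrightarrow\ H_{a+b}(R_k,R_{k-1}),\qquad0\leqs a\leqs k-1.\]
By the remarks after Definition~\ref{compr}, the shift by $\delta$ is zero on $E^1_{a,b}$ for
$b\leqs n+1$. In total degrees at most $n+1$, it therefore lowers the filtration of the abutment.
There are only $k$ columns, so the shift by $k\delta$ is zero on $H_j(R_k,R_{k-1})$ for
$j\leqs n+1$. By Lemma~\ref{cones}(2), $H_{q+k}(R_k,R_{k-1})\cong H_q(V_\sigma^t)$ for $q\geqs1$.
Hence $\mathrm H(n\delta)$ holds, and Theorem~\ref{stable} is proved. \qed

\subsection{Covers of bounded multiplicity}

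If the inclusions are null-homotopic and the nerve is finite-dimensional, one can treat all
degrees at once. Guzeev and Tanaka~\cite{GT} use a similar extension step for finite posets. They
apply it one element at a time, which gives a bound proportional to the size of the poset.

\begin{proposition}\label{mult}
Let $(\V^t)$ be a filtered cover in which, for all $t$ and $\sigma$, each path component of
$V_\sigma^t$ is null-homotopic in $V_\sigma^{t+\eps}$. If no $d+1$ members of $\V^t$ have a common
point, then $R^t\to R^{t+d\eps}$ is homotopic rel $B^t$ to a map into $B^{t+d\eps}$.
\end{proposition}

\begin{proof}
Let $m$ at time $s$ map to $m'$ at time $s+\eps$. By Lemma~\ref{cones}(1), the map
$A_m\to A_{m'}$ is null-homotopic, so it extends to a map $T_m\to A_{m'}$. Since $T_{m'}$ is
contractible, this extension is homotopic rel $A_m$, within $T_{m'}$, to the structure map. These
extensions assemble to maps $h_k\colon R_k^s\to R_{k-1}^{s+\eps}$, each homotopic rel $B^s$ in
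$R^{s+\eps}$ to the structure map. As $R^t=R^t_d$, the composite $h_1\circ\dots\circ h_d$ is the
required map.
\end{proof}

\section{Optimality}\label{ex-sec}

Our first example plays the role of the homological sharpness examples in~\cite{GS,CS}.

\begin{example}\label{spheres}
For $1\leqs j,r\leqs n$, let $W_j^r\subseteq S^n\subseteq\mathbb R^{n+1}$ be defined by the
inequalities
\[x_{j-1}\leqs0\quad(\text{omitted if }j=1),\qquad x_l\geqs0\quad\text{for }j\leqs l\leqs r-1.\]
These sets are subcomplexes of the triangulation of $S^n$ by orthants. The family
$\W^r=(W^r_j)_{1\leqs j\leqs n}$ covers $S^n$: a point lies in $W^r_{l+1}$ if $l\leqs r-1$ is
maximal with $x_l<0$, and in $W_1^r$ if there is no such $l$. Clearly
$\W^n\leqs\W^{n-1}\leqs\dots\leqs\W^1$.

Each $W_\sigma^r$ is the unit sphere in a product of lines, half-lines, and points. It is
non-empty, and it is contractible if some half-line occurs. No half-line occurs if and only if
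\[\{l\geqs1: l+1\in\sigma\}=\{l:\min\sigma\leqs l\leqs r-1\},\]
that is, if and only if $\sigma=\{1,\dots,r\}$. So $\W^r$ has exactly one non-contractible
intersection, namely $W^r_{\{1,\dots,r\}}=S^{n+1-r}$, and its multinerve is a simplex.

All proper subcovers of $\W^n$ have contractible intersections, yet its comparison map is not
$(n+1)$--connected. Thus the bound $|\sigma|\leqs n$ in Theorem~\ref{exact}(b) cannot be lowered.

Next, given $\eps_1,\dots,\eps_n$ with sum $\delta$, put
\[\V^t=\W^{n+1-q}\quad\text{for }\ \eps_1+\dots+\eps_{q-1}\leqs t<\eps_1+\dots+\eps_q.\]
Let all the sets be empty for $t<0$, and equal to $D^{n+1}$ for $t\geqs\delta$. During the $q$th
interval, the only non-contractible intersection is a sphere $S^q$, with $|\sigma|=n+1-q$. It is
contractible from the end of that interval onwards. So the hypothesis of Theorem~\ref{sharp}
holds. But for $0\leqs\delta'<\delta$, the map $\pi_nX^0\to\pi_nX^{\delta'}$ is the identity of
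$\mathbb Z$, and it cannot factor through $\pi_nM(\V^0)=0$. Hence $\mathrm C(\delta')$ fails.

Taking all $\eps_q=1$ and $d=n$ shows that the constant in Proposition~\ref{mult} is optimal as
well.
\end{example}

\begin{example}\label{hopf}
Let $n\geqs3$, and take all $\eps_q=1$ in Example~\ref{spheres}. Modify the filtration from time
$n$ onwards, as follows. For $n\leqs t<n+1$, use the cover $\W^1$ with its first member $S^n$
enlarged to the mapping cylinder of an essential cellular map $S^n\to S^{n-1}$. For $t\geqs n+1$,
let every set be the cone on this cylinder. The map $S^n\to S^{n-1}$ is trivial on $\pi_1$ and on
reduced homology, so $\mathrm H(1)$ holds. However, $\pi_nX^0\to\pi_nX^t$ is non-zero for
$0\leqs t<n+1$. So the constant in Theorem~\ref{stable} is at least $n+1$.
\end{example}

\begin{question}
What is the least $c_n$ such that $\mathrm H(\eps)$ always implies $\mathrm C(c_n\eps)$?
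\end{question}

Finally, we explain why Theorem~\ref{exact} has to involve subcovers.

\begin{proposition}\label{undec}
Fix a finite $n\geqs3$. Consider finite covers of finite simplicial complexes by subcomplexes,
all of whose non-empty intersections are simply connected. For such covers, the conditions of
Theorem~\ref{exact} are decidable, but no algorithm decides whether the comparison map of the
whole cover is $(n+1)$--connected.
\end{proposition}

\begin{proof}
By the Hurewicz theorem, condition (c) amounts to a finite homology computation.

Now let $Z$ be a finite connected simplicial complex with a vertex $v$. Put
\[X=(Z\times S^{n-1})\cup(\{v\}\times D^n)\subseteq Z\times D^n,\]
and let $f\colon X\to Z$ be the projection. Cover $Z$ by the closed stars of its vertices in the
barycentric subdivision. Let $\V$ be the pullback of this cover along $f$; it can be triangulated
effectively. The non-empty intersections of these stars are cones, and $v$ lies only in its own
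star. So $V_v$ is contractible, and every other non-empty $V_\sigma$ is homotopy equivalent to
$S^{n-1}$. The map $f$ induces an isomorphism of multinerves, and the comparison map of the cover
of $Z$ is a weak equivalence. By naturality, the comparison map of $\V$ is $(n+1)$--connected if
and only if $f$ is.

Since $n\geqs3$, the map $f$ is an isomorphism on $\pi_1$. Pass to universal covers, and let
$\tilde v\subseteq\tilde Z$ be the fiber over $v$. The K\"unneth formula gives
\[H_j(\tilde Z\times D^n,\tilde X)\cong H_{j-n}(\tilde Z,\tilde v).\]
This group vanishes for $j\leqs n$, and for $j=n+1$ it is $\tilde H_0(\tilde v)$. By the relative
Hurewicz theorem, $f$ is $(n+1)$--connected if and only if $\pi_1Z$ is trivial. Triviality of a
finitely presented group is undecidable, by the Adian--Rabin theorem~\cite{Rab}.
\end{proof}

\section{Nerves of simplicial covers}\label{simp-sec}

We will use the Carrier Lemma (compare~\cite[Lemma 10.1]{Bj95}), which is proved by induction
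over cells. Suppose that to each closed cell $c$ of a regular CW complex we assign a
contractible subspace $\Phi(c)$ of a space $Y$, in an inclusion-preserving way. Then there is a
map to $Y$ that sends each $c$ into $\Phi(c)$, and any two such maps are homotopic.

Ramras's comparison~\cite[Theorem 2.13]{Ram} is the natural zig-zag
\begin{equation}\label{zz}
X\xleftarrow{\ \simeq\ }|\hC(\V)|\xrightarrow{\ \pi\ }|\hC^\delta(\V)|
\xleftarrow{\ \lambda\ }|N_*\Simp\hC^\delta(\V)|\xrightarrow{\ \kappa\ }|\hN(\V)|.
\end{equation}
Here $\hC^\delta(\V)$ is the simplicial set of pairs $((i_0,\dots,i_r),C)$ with
$C\in\pi_0(V_{i_0}\cap\dots\cap V_{i_r})$, and $\Simp$ denotes the category of simplices. The map
$\lambda$ is the natural weak equivalence, and $\kappa$ replaces a tuple by its underlying set.

\begin{lemma}\label{same}
For the covers considered in~\cite[Theorem 2.13]{Ram}, the zig-zag~\eqref{zz} and our comparison
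map define the same morphism in the homotopy category.
\end{lemma}

\begin{proof}
By naturality with respect to $S\V\to\V$, we may assume that $\V$ is a CW cover and that $B$ is its
own blow-up. Choose a total order on $I$. Listing each $\sigma$ in increasing order gives a map
$u\colon B\to|\hC(\V)|$ over $X$ and a map $v\colon M\to|\hC^\delta(\V)|$, with $\pi u=vp$.

For $m=(\sigma,C)$, let $D_m\subseteq\hC^\delta(\V)$ consist of the tuples from $\sigma$, each paired
with the component containing $C$. This is the nerve of the indiscrete category on $\sigma$. So
$|D_m|$ and $|N_*\Simp D_m|$ are contractible, and both increase with $m$. By the Carrier Lemma,
choose a map $w$ on $M$ that sends each $\bar m$ into $|N_*\Simp D_m|$. Both $\lambda w$ and $v$
send $\bar m$ into $|D_m|$, and $\kappa w$ sends $\bar m$ into itself. Hence $\lambda w\simeq v$ and
$\kappa w\simeq\mathrm{id}$. In the homotopy category we get
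$\kappa\lambda^{-1}\pi u=\kappa wp=p$.
\end{proof}

Now let $\V$ be a cover of a simplicial complex $Z$ by subcomplexes. The \emph{infinitary
multinerve} $\hN_\infty(\V)$ of~\cite[Section 10]{Ram} is defined like $\hN(\V)$, except that
$\sigma$ is allowed to be infinite. The inclusion $\iota\colon\hN(\V)\to\hN_\infty(\V)$ is a
homotopy equivalence, since its fiber below $(S,C)$ is the contractible poset of finite non-empty
subsets of $S$.

For a simplex $x$ of $Z$ put $I_x=\{i:x\in V_i\}$. In a pair $(S,[x])$, the symbol $[x]$ denotes
the component of $V_S$ containing $x$. Bj\"orner's map, as extended by Ramras, is the
order-reversing map
\[\eta\colon Z\longrightarrow\hN_\infty(\V),\qquad\eta(x)=(I_x,[x]).\]
Ramras~\cite[Question 10.4]{Ram} asks whether $\eta$ is $(n+1)$--connected under the hypotheses of
his theorem, and whether it induces the same map on homotopy groups as~\eqref{zz}. The answer to
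both questions is yes.

\begin{theorem}
For every cover of a simplicial complex by subcomplexes, $|\eta|$ agrees in the homotopy category
with the composite of~\eqref{zz} and $|\iota|$. In particular, $\eta$ is $(n+1)$--connected whenever
condition {\rm(c)} of Theorem~\ref{exact} holds.
\end{theorem}

\begin{proof}
Let $B$ be the blow-up of $\V$ itself. By Lemma~\ref{same}, it suffices to show that
$|\eta|e\simeq|\iota|p$. The complex $B$ is regular, with closed cells $|x|\times\Delta^\sigma$ for
finite non-empty $\sigma\subseteq I_x$. Adapting a carrier used for the ordinary nerve
in~\cite[Section 2]{MM}, we assign to this cell the realization of the subposet
\[\Phi(x,\sigma)=\{(S,[y]):\ y\text{ is a face of }x,\ S\subseteq I_y,\ S\cap\sigma\neq\emptyset\}.\]
It increases with $x$ and with $\sigma$. It contains $\eta(y)$ for every face $y$ of $x$, because
$\sigma\subseteq I_y$. It also contains $(\tau,[x])$ for every non-empty $\tau\subseteq\sigma$. So
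$\Phi$ carries both $|\eta|e$ and $|\iota|p$.

The formula $(S,[y])\mapsto(S\cap\sigma,[x])$ defines an order-preserving self-map of
$\Phi(x,\sigma)$. It lies below the identity, because $x$ and its face $y$ lie in the same
component of $V_{S\cap\sigma}$. It also lies below the constant map at $(\sigma,[x])$. Hence
$\Phi(x,\sigma)$ is contractible, and the Carrier Lemma completes the proof.
\end{proof}

\end{document}
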